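\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Greedy circuit-partition of finitary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bowler and Jo\'o proved that the ground set of a finitary binary oriented matroid is a
disjoint union of directed circuits exactly when every cocircuit has as many positive as
negative edges. They use induction on cardinality, chains of elementary submodels, and a
Farkas lemma obtained by two compactness arguments.

We give a short elementary proof. A single greedy recursion picks the circuits, and natural
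sums of ordinals tell it which edges to cover next. The Farkas lemma is proved directly with
one application of Zorn's lemma. The same recursion gives the compactness theorem of
Komj\'ath, Milner and Polat in a few lines.
\end{abstract}
\maketitle

\section{Introduction}

The obvious way to partition the edges of a graph into cycles is to remove one cycle after
another. This works for countable graphs without finite odd cuts. Nash-Williams \cite{NW}
showed that the same condition suffices for graphs of any size, and simpler proofs were later
given by L.~Soukup \cite{Soukup} and Thomassen \cite{Thomassen}. Jo\'o \cite{Joo} proved the
directed analogue, conjectured by Thomassen: a digraph has an edge-partition into directed
cycles exactly when each cut has equally many edges in its two directions. As Jo\'o points
out, the trouble with the greedy method lies in the limit steps. Infinitely many cycles may
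use up one direction of a cut while leaving edges in the other.

These theorems extend to matroids. A finitary matroid is \emph{finite matching extendable}
if, after the removal of finitely many pairwise disjoint circuits, every remaining edge still
lies in a circuit of remaining edges. The undirected theorem has the following
generalization.

\begin{restatable*}[Komj\'ath, Milner, Polat \cite{KMP}]{theorem}{thmKMP}\label{thm:kmp}
If a finitary matroid is finite matching extendable, then its ground set is a disjoint union
of circuits.
\end{restatable*}

An oriented matroid is \emph{balanced} if the positive and the negative part of each signed
cocircuit have the same cardinality. Our main purpose is to give a simple proof of the
generalization of the directed theorem.

\begin{restatable*}[Bowler, Jo\'o \cite{BJ}]{theorem}{thmMain}\label{thm:main}
The ground set of a finitary binary oriented matroid $\vec M$ is a disjoint union of directed
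circuits if and only if $\vec M$ is balanced.
\end{restatable*}

The only earlier proof we know is the one in \cite{BJ}, which builds on work of Bowler and
Carmesin. It first derives an infinite Farkas lemma from the finite one by Zorn's lemma and
two compactness arguments. It then uses a lemma on how cocircuits meet elementary submodels to
show that deleting such a submodel preserves balance, and applies the Farkas lemma to a minor
to show that restricting to the submodel does so too. Finally, it treats the countable case
and proceeds by induction on cardinality along a chain of submodels.

We show that the greedy method works at every cardinality if the edges are attended to in a
suitable order. The circuits covering them may be chosen arbitrarily. The order enforces one
rule:
\begin{quote}
\emph{once an infinite cocircuit $D$ is touched, all of $D$ is covered within $|D|$ steps.}
\end{quote}
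Each step uses finitely many edges. Hence fewer than $|D|$ edges of $D$ have been used as long
as $D$ is unfinished, and neither direction can run out. The proof needs no elementary
submodels, no induction on cardinality and no separate countable case, and it never has to
show that a submatroid is balanced. Our proof of the Farkas lemma uses neither compactness nor
the finite Farkas lemma.

Several ingredients have precedents. That a cocircuit should be either absorbed entirely or
met in a small set is an idea from the work on bond-faithful partitions
\cite{Laviolette,Soukup} and from \cite[Section 4]{BJ}. Lemma \ref{lem:address} is an explicit
counterpart of the key lemma of that section, and shares with it the use of a circuit meeting
a cocircuit in two prescribed edges. Separators of least cardinality play a related role in
\cite{Joo}. Replacing an induction on cardinality by one long recursion with small steps is
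also the idea behind Davies trees (see \cite{SS}). Lemma \ref{lem:conform} is a classical
result of Tutte \cite{Tutte}. The statement of Lemma \ref{lem:farkas} is equivalent to the
Farkas lemma of \cite{BJ}, and in the finite case it goes back to Minty \cite{Minty}.

Section \ref{sec:prelim} collects standard definitions and facts. The greedy recursion is
described in Section \ref{sec:greedy}, where we also deduce Theorem \ref{thm:kmp}. Section
\ref{sec:farkas} contains the Farkas lemma and Section \ref{sec:main} the proof of Theorem
\ref{thm:main}. Section \ref{sec:open} comments on infinite circuits.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Set theory}

Every ordinal has a unique Cantor normal form $\omega^{\gamma_1}+\dots+\omega^{\gamma_k}$ with
$k\geq 0$ and $\gamma_1\geq\dots\geq\gamma_k$. We call the summands its \emph{terms}.
Hessenberg's \emph{natural sum} $\alpha\oplus\beta$ is obtained by pooling the terms of
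$\alpha$ and $\beta$ and adding them in non-increasing order. For an ordinal $\beta$ and a
nonempty finite sequence $s=(\xi_1,\dots,\xi_n)$ of ordinals, let
\[
 t(\beta,s):=\beta\oplus\xi_1\oplus\dots\oplus\xi_n\oplus n .
\]
Note that $t(\beta,s)>\beta$.

\begin{fact}\label{fact:time}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Each ordinal $\alpha$ equals $t(\beta,s)$ for only finitely many pairs $(\beta,s)$.
\item If all entries of $s$ are below an infinite cardinal $\lambda$, then
$t(\beta,s)<\beta+\lambda$, where $+$ is ordinal addition.
\end{enumerate}
\end{fact}
\begin{proof}
(i) The length $n$ of $s$ is at most the number of terms of $\alpha$, and there are finitely
many ways to distribute these terms among $n+2$ summands.

(ii) The terms of $t(\beta,s)$ that are at least $\lambda$ come from $\beta$, so their sum is
at most $\beta$. The finitely many other terms have sum less than $\lambda$.
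\end{proof}

\subsection{Matroid theory}

A \emph{finitary matroid} $M$ consists of a ground set $E$ of \emph{edges} and a family of
pairwise incomparable nonempty finite subsets of $E$, its \emph{circuits}, satisfying the
usual circuit elimination axiom. It is \emph{binary} if it is representable over
$\mathbb F_2$. A \emph{cocircuit} is a minimal nonempty set that meets no circuit in exactly
one edge. Equivalently, it is the complement of a hyperplane. Cocircuits may be infinite. We
need two basic facts (see \cite{BDKPW} for background).

\begin{fact}\label{fact:two}
Any two distinct edges $e,f$ of a cocircuit $D$ lie in a circuit $C$ with $C\cap D=\{e,f\}$.
\end{fact}

\begin{fact}\label{fact:span}
Let $Z\subseteq E$ and $e\in E\setminus Z$. If no circuit through $e$ lies inside
$Z\cup\{e\}$, then some cocircuit through $e$ avoids $Z$.
\end{fact}

The first holds because $f$ is spanned by $(E\setminus D)\cup\{e\}$ but not by $E\setminus D$.
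For the second, extend $Z$ to a maximal set not spanning $e$ and take the complement.

\subsection{Oriented matroids}

For $x\colon E\to\mathbb Z$, let $x^+$ and $x^-$ be the sets on which $x$ is positive and
negative respectively, and let $\underline x:=x^+\cup x^-$ be its support. If $\underline x$
is finite, we write $\langle x,y\rangle:=\sum_{e\in E}x(e)y(e)$.

An \emph{orientation} $\vec M$ of a finitary matroid assigns to each circuit and to each
cocircuit a pair of opposite functions $E\to\{0,1,-1\}$ with that support. These form the sets
$\mathcal O$ of \emph{signed circuits} and $\mathcal O^*$ of \emph{signed cocircuits}. They
must satisfy the \emph{orthogonality axiom}: if the supports of $C\in\mathcal O$ and
$D\in\mathcal O^*$ meet, then both $1$ and $-1$ occur among the products $C(e)D(e)$. A circuit
is \emph{directed} if it is the support of some $C\in\mathcal O$ with $C^-=\emptyset$. In this
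notation, $\vec M$ is balanced if $|D^+|=|D^-|$ for all $D\in\mathcal O^*$.

The assumption that $\vec M$ is binary is used only through the following standard fact.

\begin{fact}\label{fact:orth}
If $\vec M$ is binary, then $\langle C,D\rangle=0$ for all $C\in\mathcal O$ and
$D\in\mathcal O^*$.
\end{fact}

For finite matroids this is classical (see \cite{BLV} and \cite[Section 13.4]{Oxley}), and the
finitary case reduces to the finite one.\footnote{We may assume that there is an
$e\in I:=\underline C\cap\underline D$. For each $f\in I\setminus\{e\}$ take a circuit $K_f$
with $K_f\cap\underline D=\{e,f\}$, and let $S$ be the union of $\underline C$ and the $K_f$.
The signed circuits inside $S$ form a finite binary oriented matroid. None of its circuits
meets $I=\underline D\cap S$ in exactly one edge, and the $K_f$ show that $I$ is a minimal
nonempty set with this property, that is, a cocircuit of it. The orthogonality axiom, applied
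to the $K_f$, forces the signings of $I$ to be the restrictions of $\pm D$.}

\section{Greedy partitions of finitary matroids}\label{sec:greedy}

In this section $M$ is any finitary matroid on $E$. An edge may lie in a great many
cocircuits, and the rule from the introduction has to be obeyed for all of them. The next
lemma enumerates them simultaneously.

\begin{lemma}\label{lem:address}
For each $e\in E$ there is a partial map $\varphi_e$ from nonempty finite sequences of
ordinals to $E$ with the following property. If $D$ is a cocircuit through $e$ and
$f\in D\setminus\{e\}$, then $f=\varphi_e(s)$ for some $s$ whose entries are all less than
$|D|$.
\end{lemma}
\begin{proof}
For each finite $F\subseteq E$ choose, if there is one, a cocircuit $D_F$ with
$D_F\cap F=\{e\}$ of least possible cardinality, together with a bijection
$d_F\colon|D_F|\to D_F$. Given $s=(\xi_1,\dots,\xi_n)$, let
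\[
 e_0:=e,\qquad e_i:=d_{\{e_0,\dots,e_{i-1}\}}(\xi_i)\quad(1\leq i\leq n),
\]
and put $\varphi_e(s):=e_n$ provided that all these edges are defined.

Now let $D$ and $f$ be given, and take a circuit $C$ with $C\cap D=\{e,f\}$ by Fact
\ref{fact:two}. We choose $\xi_1,\xi_2,\ldots<|D|$ so that $e_0,e_1,\dots$ are distinct edges
of $C$, until $f$ appears. Suppose that $F:=\{e_0,\dots,e_{i-1}\}\subseteq C\setminus\{f\}$.
Then $D\cap F=\{e\}$, so $D_F$ exists and $|D_F|\leq|D|$. Since $C$ and $D_F$ share $e$, they
share a second edge, which lies outside $F$. This edge is $d_F(\xi_i)$ for some $\xi_i<|D|$,
and we take it as $e_i$. As $C$ is finite, we eventually reach $f$.
\end{proof}

Call $X\subseteq E$ \emph{safe} if $|D\cap X|<|D|$ for every infinite cocircuit
$D\not\subseteq X$. A safe set clearly stays safe when finitely many edges are added to it.

\begin{lemma}\label{lem:greedy}
Let $\mathcal F$ be a set of circuits of $M$. Suppose that whenever a safe set $X$ is a
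disjoint union of members of $\mathcal F$, every edge outside $X$ lies in a member of
$\mathcal F$ that avoids $X$. Then $E$ is a disjoint union of members of $\mathcal F$.
\end{lemma}
\begin{proof}
We recursively choose pairwise disjoint nonempty finite sets $Y_\alpha$, each a disjoint union
of members of $\mathcal F$, for as long as $X_\alpha:=\bigcup_{\beta<\alpha}Y_\beta$ is not
all of $E$. Say that an edge is \emph{due at step $\alpha$} if it has the form
\[
 \varphi_e(s)\quad\text{with } e\in Y_\beta \text{ and } t(\beta,s)=\alpha .
\]
This refers only to steps $\beta<\alpha$, and by Fact \ref{fact:time}(i) only finitely many
edges are due at each step. We require that $X_\alpha\cup Y_\alpha$ contain all edges due at
step $\alpha$.

Suppose that all steps before $\alpha$ have been carried out and $X_\alpha\neq E$. We claim
that $X_\alpha$ is safe. Let $D$ be an infinite cocircuit that meets $X_\alpha$ and has an
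edge $f\notin X_\alpha$. Let $\beta$ be least such that $Y_\beta$ meets $D$, and pick
$e\in Y_\beta\cap D$. By Lemma \ref{lem:address} we have $f=\varphi_e(s)$ for some $s$ with
entries less than $|D|$. Thus $f$ is due at step $t(\beta,s)$. Since $f$ is still uncovered,
this step has not been carried out, and Fact \ref{fact:time}(ii) gives
\[
 \alpha\leq t(\beta,s)<\beta+|D| .
\]
So $D\cap X_\alpha$ is covered by fewer than $|D|$ finite sets, namely the $Y_\gamma$ with
$\beta\leq\gamma<\alpha$. Hence $|D\cap X_\alpha|<|D|$, as claimed.

Adding a circuit preserves safety, so we can apply the hypothesis finitely many times in
succession, starting from $X_\alpha$, to cover all edges due at step $\alpha$ and at least one
new edge. Let $Y_\alpha$ be the union of the circuits added. Since every step covers a new
edge, we eventually have $X_\alpha=E$.
\end{proof}

The theorem of Komj\'ath, Milner and Polat, which is not needed later, follows at once.

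\thmKMP

\begin{proof}
We apply Lemma \ref{lem:greedy} to the set of all circuits. Let $X$ be a safe disjoint union
of circuits, and suppose that no circuit through $e\notin X$ avoids $X$. By Fact
\ref{fact:span} there is a cocircuit $D$ with $D\setminus X=\{e\}$. It is finite because $X$
is safe, so finitely many of the circuits forming $X$ cover $D\setminus\{e\}$. By assumption
some circuit through $e$ avoids these. It meets $D$ in exactly one edge, a contradiction.
\end{proof}

\section{Farkas lemma in finitary binary oriented matroids}\label{sec:farkas}

Let $\vec M$ be a finitary binary oriented matroid on $E$. A \emph{flow} is a finitely
supported $x\colon E\to\mathbb Z$ with $\langle x,D\rangle=0$ for all $D\in\mathcal O^*$.
Signed circuits are flows by Fact \ref{fact:orth}. We say that $y$ \emph{conforms} to $x$ if
$y^+\subseteq x^+$ and $y^-\subseteq x^-$. For completeness we include the standard proof of
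Tutte's decomposition lemma.

\begin{lemma}\label{lem:conform}
Every flow $x$ is a sum of finitely many, not necessarily distinct, signed circuits conforming
to $x$.
\end{lemma}
\begin{proof}
Assume that $x\neq0$, and among the nonzero flows conforming to $x$ let $y$ have minimal
support. No cocircuit meets $\underline y$ in exactly one edge, so by Fact \ref{fact:span}
there is a $C\in\mathcal O$ with $\underline C\subseteq\underline y$. Choose
$g\in\underline C$ with $|y(g)|$ least, and negate $C$ if necessary so that $C(g)y(g)>0$. The
flow $y-|y(g)|C$ conforms to $y$ and vanishes at $g$, so it is zero by minimality. Therefore
$C$ conforms to $x$. Then so does the flow $x-C$, and we finish by induction on
$\sum_e|x(e)|$.
\end{proof}

\begin{lemma}[Farkas lemma]\label{lem:farkas}
Let $X\subseteq E$ and $e\in E\setminus X$. If no directed circuit through $e$ avoids $X$,
then there is a $D\in\mathcal O^*$ with $D(e)=1$ and $D^-\subseteq X$.
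\end{lemma}
\begin{proof}
Let $\mathcal K:=\{C\in\mathcal O: C(e)=1,\ \underline C\cap X=\emptyset\}$. The sets $C^-$
with $C\in\mathcal K$ are finite and, by assumption, nonempty. By Zorn's lemma there is a
maximal $Z\subseteq E\setminus(X\cup\{e\})$ that includes none of them. Let
$R:=E\setminus(X\cup Z\cup\{e\})$. By maximality, for each $f\in R$ there is a
$C_f\in\mathcal K$ with
\[
 C_f^-\setminus Z=\{f\}.
\]
No circuit through $e$ lies inside $Z\cup\{e\}$, as one of its signings would be a member of
$\mathcal K$ with negative part in $Z$. So Fact \ref{fact:span} gives a $D\in\mathcal O^*$
with $D(e)=1$ and $\underline D\cap Z=\emptyset$.

Suppose for a contradiction that there is an $f\in D^-\setminus X$. Then $f\in R$. Both $e$
and $f$ contribute $1$ to $\langle C_f,D\rangle=0$, so there is a third edge
$g\in\underline{C_f}\cap\underline D$. As $C_f$ vanishes on $X$ and $D$ vanishes on $Z$, we
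have $g\in R$, and hence $C_f(g)=1$. The flow $x:=C_f+C_g$ therefore vanishes on $X\cup\{g\}$
and satisfies
\[
 x(e)=2,\qquad x^-\subseteq Z\cup\{f\},\qquad x(f)\geq-1 .
\]
Decompose $x$ by Lemma \ref{lem:conform}. Two of the summands take the value $1$ at $e$. Both
belong to $\mathcal K$ and have their negative parts in $Z\cup\{f\}$, so by the choice of $Z$
both take the value $-1$ at $f$. Since all summands conform to $x$, this gives $x(f)\leq-2$, a
contradiction.
\end{proof}

\section{Partitioning into directed circuits}\label{sec:main}

\thmMain

\begin{proof}
Let $D\in\mathcal O^*$. By Fact \ref{fact:orth}, a directed circuit has equally many edges in
$D^+$ and in $D^-$. Hence every disjoint union $X$ of directed circuits satisfies
\begin{equation}\label{eq:equal}
 |D^+\cap X|=|D^-\cap X| .
\end{equation}
The case $X=E$ shows that balance is necessary.

Conversely, let $\vec M$ be balanced. We check the hypothesis of Lemma \ref{lem:greedy} for
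the set of directed circuits. Let $X$ be a safe disjoint union of directed circuits, and
suppose that no directed circuit through $e\notin X$ avoids $X$. Lemma \ref{lem:farkas} gives
a $D\in\mathcal O^*$ with $e\in D^+$ and $D^-\subseteq X$. By \eqref{eq:equal} and balance,
\[
 |D^+\cap X|=|D^-|=|D^+| .
\]
As $e\in D^+\setminus X$, this forces $D^+$ to be infinite. So $\underline D$ is an infinite
cocircuit with $\underline D\not\subseteq X$ and $|\underline D\cap X|=|\underline D|$, which
contradicts the safety of $X$.
\end{proof}

\section{Open questions}\label{sec:open}

Our recursion uses the finiteness of circuits twice: the search in Lemma \ref{lem:address}
must terminate, and each step in Lemma \ref{lem:greedy} must use only finitely many edges. In
particular, it does not answer the following question about matroids with infinite circuits in
the sense of \cite{BDKPW}. The case $\kappa=\aleph_0$ is Theorem \ref{thm:kmp}.

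\begin{question}[Bowler, Jo\'o \cite{BJ}]
Let $\kappa$ be an infinite cardinal and let $M$ be a matroid whose circuits have size less
than $\kappa$. Suppose that after the removal of fewer than $\kappa$ pairwise disjoint
circuits, every remaining edge lies in a circuit of remaining edges. Must the ground set of
$M$ be a disjoint union of circuits?
\end{question}

\end{document}
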